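\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Pos{\mathcal{C}}
\def\pr{\noindent\emph{Proof} : }
\newcommand\para[1]{\medskip\noindent #1\kern8pt}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\sign{\operatorname{sign}}
\newcommand\Sym{\operatorname{Sym}}

\title[Finiteness for Lagrangian subvarieties]{Finiteness for Lagrangian subvarieties of holomorphic symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a projective irreducible symplectic manifold with $b_2\geq 5$, and $L\subset X$ a Lagrangian subvariety of general type. We prove that the pairs $(X,L)$ of given dimension and bounded volume form finitely many families up to birational equivalence; no polarization is fixed. For five of the known deformation types, including both types of fourfolds, the bound on the volume can be replaced by a bound on the invariants of $L$ alone. In dimension $4$ it is enough to fix the $\hat A$-genus. We also obtain a sharp inequality between the Chern numbers of a Lagrangian surface.
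\end{abstract}

\maketitle

\section*{Introduction}

The pairs formed by a K3 surface and a smooth curve of genus $g\geq 2$ on it fall into finitely many families, and a given K3 surface carries finitely many such linear systems up to automorphisms \cite{St}. The starting point is that the curve itself is a nef divisor of square $2g-2$. On an irreducible symplectic manifold $X$ of dimension $2n\geq 4$ the role of curves is played by Lagrangian subvarieties, which no longer define a line bundle. Beauville \cite{B} studied those which arise as fixed loci of antisymplectic involutions. He proved that their $\hat A$-genus is $1$ when $n$ is even, and deduced a finite list of Chern numbers for fourfolds with $b_2=23$.

We show here that \emph{finiteness holds for arbitrary Lagrangian subvarieties of general type}, with no involution and no condition on the Picard number. In \S 1 we prove that every non-zero rational class in the closed positive cone of $X$ is big on such a subvariety $L$. In \S 2 we combine this with the geometry of numbers to construct a nef and big line bundle of bounded degree from the cycle $L$. It follows that the pairs $(X,L)$ of bounded volume are birationally bounded, for every deformation type with $b_2\geq 5$ (Theorem~1). When $c_2(X)$ lies in $\Sym^2H^2(X)$, one characteristic number of $L$ can replace the volume (Theorem~2). In \S 3 we prove the inequality $e(L)\leq 192\,\hat A(L)^2$ for non-uniruled Lagrangian surfaces in deformations of the Hilbert square of a K3 surface. The examples of \S 4 show that it is sharp.

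Our finiteness statements are birational, and I have not been able to remove the hypothesis on $c_2$ from Theorem~2. For deformation types other than the known ones, the proofs use the recent solution of the SYZ conjecture \cite{EM}, \cite{OA}.

\section{Lagrangian subvarieties of general type}

\noindent 1.1\kern8pt In what follows $X$ is a \emph{projective} irreducible symplectic manifold of dimension $2n\geq 4$, with $b_2(X)\geq 5$ and symplectic form $\varphi$. Let $q$ be the Beauville--Bogomolov form on $\Lambda=H^2(X,\Z)$, so that $\int_Xx^{2n}=c\,q(x)^n$ for some $c>0$. We use $q$ to identify $H_2(X,\R)$ with $H^2(X,\R)$; integral homology classes then lie in the dual lattice $\Lambda^*$. Let $N\subset\Lambda$ be the N\'eron--Severi lattice, $N^*\subset N_\Q$ its dual, and $T=N^\perp$. We denote by $\Pos\subset N_\R$ the \emph{closed} positive cone. It is self-dual for $q$.

A \emph{Lagrangian subvariety} is an irreducible subvariety $L\subset X$ of dimension $n$ such that $\varphi$ vanishes on its smooth locus. It is of general type if its resolutions are. Let $Y$ be smooth and projective, and $g:Y\to X$ a morphism with image in $L$. Then $g^*\varphi=0$, since $Y$ is dominated by a variety mapping to a resolution of $L$. The kernel of $g^*$ on $H^2(X,\Q)$ is a Hodge substructure, so
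\begin{equation}\label{T}
g^*T=0\quad\hbox{in }H^2(Y,\Q)\ .
\end{equation}

\para{1.2} A \emph{model} of $X$ is a projective irreducible symplectic manifold $X'$ with a birational map $X\dashrightarrow X'$; we use this map to identify $H^2(X',\Z)$ with $\Lambda$. A model is determined by any of its ample classes, so there are countably many. An \emph{exceptional divisor} is a prime divisor $E$ with $q(E)<0$. We need the following results.

\smallskip
$a)$ Any two models are connected by a sequence of flops, all of whose terms are models (\cite{Ka}, \cite{Na}).

$b)$ If $E$ is exceptional, the reflection in $E$ preserves $\Lambda$ (\cite{M1}, \S 6), and the strict transform of $E$ in some model is contracted by a birational morphism (\cite{D}, Prop.~1.4).

$c)$ A rational class $x\in\Pos$ such that $q(x,E)\geq 0$ for all exceptional $E$ is nef on some model. Indeed $x$ is in the closure of the union of the ample cones of the models (\cite{M1}, \S\S 5, 6). The walls of these cones are orthogonal to integral classes of bounded square \cite{AV}, so only finitely many of them cross the segment joining $x$ to a rational ample class (\cite{MY}, Prop.~3.4).

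$d)$ A non-zero nef class $x\in N$ is semi-ample (\cite{EM}, Thm.~1.1; see also \cite{OA}). The associated morphism is birational if $q(x)>0$. If $q(x)=0$ it is a Lagrangian fibration: the general fibre is an abelian variety, and every component of every fibre is Lagrangian \cite{Ma}.

$e)$ For given $n$ there are finitely many deformation types with $b_2\geq 5$ (\cite{EM}, Cor.~1.3, which rests on \cite{EF}).

\smallskip
Let $x\in N^*\cap\Pos$. If $q(x,E)<0$ for some exceptional $E$, the reflection in $E$ subtracts from $x$ a positive multiple of $E$. The result is again in $N^*\cap\Pos$, and its product with a fixed ample class is a smaller non-negative integer. After finitely many steps we obtain, by $c)$,
\begin{equation}\label{plus}
x=x^++\sum c_iE_i\ ,\quad c_i\geq 0\ ,\quad q(x^+)=q(x)\ ,
\end{equation}
where the $E_i$ are exceptional and $x^+\in N^*$ is nef on some model. If $x\in N$, then $x^+\in N$.

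\para{1.3} The next lemma is a variant of the semi-smallness of symplectic resolutions (see \cite{K}).

\begin{lemma}\label{exc}
Let $\pi:X\to\bar X$ be a birational morphism onto a normal projective variety. A Lagrangian subvariety $L$ contained in the exceptional locus of $\pi$ is uniruled.
\end{lemma}

\pr Since $\bar X$ has canonical singularities, the fibres of $\pi$ are rationally chain connected (\cite{HM}, Cor.~1.5). Put $Z=\pi(L)$, and let $Y$ be a component of $\pi^{-1}(Z)$ containing $L$. Let $W$ be a resolution of a component of $Y\times_ZL$ dominating $Y$. The two maps $g,g':W\to X$ take each point to rationally equivalent points, so $g^*\varphi=g'^*\varphi=0$ by Mumford's theorem \cite{Mu}. Thus $Y$ is isotropic, and $Y=L$.

A general point $x$ of $L$ therefore lies on no other component of $\pi^{-1}(Z)$. The fibre through $x$ has positive dimension, so it contains a rational curve through $x$. This curve lies in $L$.\qed

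\medskip
Suppose that $L$ is not uniruled. By Lemma~\ref{exc} and 1.2\,$a)$, the map to any model $X'$ is an isomorphism at the generic point of $L$; we denote by $L'\subset X'$ the strict transform. By 1.2\,$b)$, no exceptional divisor contains $L$.

\para{1.4} We now treat Lagrangian fibrations. The difficulty is that $L$ may lie over a deep stratum of the discriminant. We use Hamiltonian flows on the singular fibres, as Hwang and Oguiso do in \cite{HO}.

\begin{lemma}\label{fib}
Let $f:X\to B$ be a Lagrangian fibration, and $L$ a Lagrangian subvariety of general type. Then $f(L)=B$.
\end{lemma}

\pr Suppose that $Z=f(L)$ has dimension $k<n$. Let $z$ be a general point of $Z$, and $F$ a component of $L\cap f^{-1}(z)$. Then $F$ is of general type, of dimension $n-k>0$.

Choose functions $b_1,\ldots,b_k$ on $B$ near $z$ which restrict to coordinates on $Z$, and let $\xi_i$ be the Hamiltonian vector field of $b_i\circ f$. Because the general fibre is Lagrangian, the $\xi_i$ commute and annihilate all functions coming from $B$. They integrate to a fibrewise action of $\C^k$. At a general point $x$ of $F$ there are vectors $v_j\in T_x(L)$ with $d(b_i\circ f)(v_j)=\delta_{ij}$, that is,
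\begin{equation}\label{dual}
\varphi(\xi_i,v_j)=\delta_{ij}\ .
\end{equation}
Since $L$ is Lagrangian, the $\xi_i(x)$ are independent modulo $T_x(L)$. The translates of $L$ thus sweep out a set of dimension $n+k=\dim f^{-1}(Z)$. The singular locus of $f^{-1}(Z)_{\rm red}$ is stable under the action, so it does not contain $L$.

Let $\mathcal Y$ be a resolution of the component of $f^{-1}(Z)$ containing $L$, isomorphic to it over its smooth locus. As $z$ is general, $\mathcal Y\to Z$ is smooth over a neighbourhood of $z$. Let $Y$ be the connected component of the fibre over $z$ which contains the strict transform of $F$. It is birational to a component $Y_0$ of $f^{-1}(z)$, so $\varphi$ vanishes on $Y$. Contracting $\varphi$ with local lifts of $\partial/\partial b_j$ to $\mathcal Y$ therefore gives a well-defined holomorphic $1$-form $\eta_j$ on $Y$. The $\eta_j$ vanish on $F$, since along $F$ we can take lifts tangent to $L$. They are independent at $x$ by (\ref{dual}).

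Let $A$ be the quotient of $\operatorname{Alb}(Y)$ by the abelian subvariety generated by differences of points of $F$, and $\alpha:Y\to A$ the natural map. The $\eta_j$ come from $A$, so the general fibre of $\alpha$ has dimension $\leq n-k$. The connected group $\C^k$ acts on $Y_0$, hence acts on $\operatorname{Alb}(Y)$ by translations; thus $\alpha$ contracts the translates of $F$. These translates fill an open subset of $Y$. Consequently the general fibre of the Stein factorization of $\alpha$ is of general type, of dimension $n-k$. Its base is finite over a subvariety of $A$, so has Kodaira dimension $\geq 0$. By Koll\'ar's subadditivity theorem \cite{Ko1} we get $\kappa(Y)\geq n-k>0$.

Now let $\Gamma\subset B$ be a general complete intersection curve through $z$. Every component of $f^{-1}(\Gamma)$ has dimension $\geq n+1$, hence dominates a component of $\Gamma$. After normalizing, we find a one-parameter degeneration of abelian varieties whose special fibre has a component finite over $Y_0$. The plurigenera of this component are $\leq 1$ by lower semi-continuity (\cite{T}, Thm.~1.2). This contradicts $\kappa(Y)>0$.\qed

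\para{1.5} Let $L$ be of general type. Take a model $X'$ and a non-zero class in $N$ which is nef on $X'$. By Lemmas~\ref{exc} and~\ref{fib}, the associated morphism is generically finite on $L'$. So $L$ has a dense open subset along which $X\dashrightarrow X'$ is an isomorphism, and on which this morphism is quasi-finite.

We say that an irreducible subvariety $S\subset L$ is \emph{very general} if it meets each of these countably many open subsets and lies in no exceptional divisor. This holds for $S=L$, and whenever $S$ contains a very general point of $L$. The strict transform $S'\subset L'$ in any model is then very general too.

Let $k=\dim S\geq 1$, and let $\omega$ be a K\"ahler class on $X$. We define a class $u=u(S,\omega)$ by
\[
q(u,x)=\frac{S\cdot\omega^{k-1}x}{(S\cdot\omega^k)^{(k-1)/k}}\qquad\hbox{for }x\in H^2(X,\R)\ .
\]
It belongs to $N_\R$ by (\ref{T}).

\begin{proposition}\label{big}
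Let $S\subset L$ be very general, and $x\neq 0$ in $N^*\cap\Pos$. Then $x$ is big on $S$. If $X'$ is a model on which $x^+$ is nef, we have
\begin{equation}\label{ineq}
0<\bigl(S'\cdot(x^+)^k\bigr)^{1/k}\leq q(u,x^+)\leq q(u,x)\ .
\end{equation}
In particular $u\in\Pos$, and $q(u,x)\geq 1$ for every non-zero $x\in N\cap\Pos$.
\end{proposition}

\pr Let $p:W\to X$ and $p':W\to X'$ be a common resolution, which is an isomorphism over the generic point of $S$. By the negativity lemma, $p^*x^+-p'^*x^+$ is the class of an effective $p$-exceptional $\Q$-divisor. Let $\tilde S$ be a resolution of the strict transform of $S$ in $W$, and $M$ the pull-back of $p'^*x^+$ to $\tilde S$. The class $M$ is nef, and $M^k=S'\cdot(x^+)^k$ is positive because $S$ is very general.

On $\tilde S$ the classes $p^*x^+-M$ and $p^*x-p^*x^+$ are effective, the latter by (\ref{plus}). Hence $x$ is big on $S$, and
\[M\cdot\omega^{k-1}\leq S\cdot\omega^{k-1}x^+\leq S\cdot\omega^{k-1}x\ .\]
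The Khovanskii--Teissier inequality $(M\cdot\omega^{k-1})^k\geq M^k\,(S\cdot\omega^k)^{k-1}$ gives (\ref{ineq}). The last assertions follow, since $\Pos$ is self-dual and $M^k$ is an integer when $x\in N$.\qed

\medskip
If $L$ is only assumed not to be uniruled, the same proof applies to $S=L$ and to the classes with $q(x)>0$, for which Lemma~\ref{fib} is not needed. Thus $u(L,\omega)\in\Pos$ in that case also.

\section{Finiteness}

\noindent 2.1\kern8pt We say that a set of pairs $(X,L)$, with $L$ Lagrangian of general type, is \emph{birationally bounded} if there is a constant $C$ with the following property: each pair has a model $X'$ carrying a nef and big line bundle $H$ such that
\[H^{2n}\leq C\quad\hbox{and}\quad L'\cdot H^n\leq C\ .\]
By effective base point freeness \cite{Ko2}, a multiple of $H$ depending only on $n$ then defines a birational morphism onto a normal variety $\bar X\subset\P^r$. By Lemma~\ref{exc} it maps $L'$ birationally onto a subvariety $\bar L$. The integer $r$ and the degrees of $\bar X$ and $\bar L$ are bounded, so the pairs $(\bar X,\bar L)$ belong to finitely many algebraic families.

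\para{2.2} The lattice $N$ may a priori have arbitrarily large discriminant, so we cannot look for $H$ by approximating $u$ in $N$. We approximate it in $N^*$ instead, and then use the Lagrangian cycle to return to $N$.

\begin{proposition}\label{core}
For given $n$ and $t$ there is a constant $C$ with the following property. Let $L\subset X$ be a Lagrangian subvariety of general type, and $S\subset L$ a very general subvariety of dimension $k\geq 1$. Suppose that $q(u(S,\omega))\leq t$ for some K\"ahler class $\omega$. Then some model $X'$ carries a nef class $H\in N$ with $0<q(H)\leq C$ and $S'\cdot H^k\leq C$.
\end{proposition}

\pr By 1.2\,$e)$ we can fix the lattice $\Lambda$. Let $D>0$ be an integer such that $D\Lambda^*\subset\Lambda$. The inequalities (\ref{ineq}) remain true if we add an ample real class to $u$. Increasing $t$, we may thus assume $q(u)=t\geq 2$. Put $\varepsilon=u/\sqrt t$, and consider on $N_\R$ the Euclidean norm given by
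\[\|x\|^2=2q(\varepsilon,x)^2-q(x)\ .\]
For $x=a\varepsilon+w$ with $w\in\varepsilon^\perp$, we have $\|x\|^2=a^2+\|w\|^2$ and $q(x)=a^2-\|w\|^2$.

\smallskip
\emph{A bounded class in $N^*$.} Let $x\neq 0$ in $N$. If $q(x)\neq 0$, then $\|x\|^2\geq|q(x)|\geq 1$. If $q(x)=0$, then $\pm x\in\Pos$, and Proposition~\ref{big} gives $\|x\|^2=2q(u,x)^2/t\geq 2/t$. So all non-zero vectors of $N$ have length $\geq\sqrt{2/t}$.

The Euclidean dual of $N$ is the image of $N^*$ under the isometry $(a,w)\mapsto(a,-w)$. By the transference theorem (\cite{Ba}, Thm.~2.2), the minimal length of a lattice times the covering radius of its dual is at most half the rank. Hence every point of $N_\R$ is at distance $\leq R:=b_2(X)\sqrt t$ from $N^*$. Choose $y\in N^*$ at distance $\leq R$ from $(2R+1)\varepsilon$. Then
\begin{equation}\label{y}
y\in\Pos\ ,\qquad q(y)\geq 1\ ,\qquad q(\varepsilon,y)\leq 3R+1\ .
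\end{equation}
By (\ref{plus}) and (\ref{ineq}) the class $y^+$ also satisfies (\ref{y}). We may therefore assume that $y$ is nef on a model $X_1$. Let $S_1\subset X_1$ be the strict transform of $S$.

\smallskip
\emph{A positive class in $N$.} Consider the class
\[m=D^k\,[S_1]\cdot y^{k-1}\in H_2(X_1,\Q)=\Lambda_\Q\ .\]
Since $N$ is primitive in $\Lambda$, there exists $\tilde y\in\Lambda^*$ with $\tilde y-y\in T_\Q$. By (\ref{T}) we have
\[m=D\,[S_1]\cdot(D\tilde y)^{k-1}\in D\Lambda^*\subset\Lambda\ ,\]
and $m$ is orthogonal to $T$. Thus $m\in N$.

Apply Proposition~\ref{big} on $X_1$. The class $y$ is nef and big on $S_1$, and every non-zero $x\in N\cap\Pos$ is big on $S_1$. Therefore
\[q(m,x)=D^k\,S_1\cdot y^{k-1}x>0\ .\]
This shows that $m$ is a non-zero element of $\Pos$. Taking $x=m$ then gives $q(m)>0$.

\smallskip
\emph{The bounds.} By (\ref{ineq}) and (\ref{y}),
\[q(m,y)=D^k\,S_1\cdot y^k\leq\bigl(D\sqrt t\,(3R+1)\bigr)^k\ .\]
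The class $2q(\varepsilon,y)\,y-q(y)\,\varepsilon$ has square $q(y)^2$ and pairs positively with $y$, so it lies in $\Pos$. Pairing it with $m$ gives
\[q(\varepsilon,m)\leq q(y)\,q(\varepsilon,m)\leq 2q(\varepsilon,y)\,q(m,y)\ .\]
Hence $q(\varepsilon,m)$ is bounded in terms of $n$ and $t$. Put $H=m^+$, and let $X'$ be a model on which $H$ is nef. Then $0<q(H)=q(m)\leq q(\varepsilon,m)^2$, and $S'\cdot H^k\leq(\sqrt t\,q(\varepsilon,m))^k$ by (\ref{ineq}).\qed

\begin{theorem}
Fix $n$ and $V>0$. Consider the pairs $(X,L)$, where $X$ is a projective irreducible symplectic manifold of dimension $2n$ with $b_2(X)\geq 5$, and $L$ is a Lagrangian subvariety of general type such that
\[\int_L\omega^n\leq V\Bigl(\int_X\omega^{2n}\Bigr)^{1/2}\]
for some K\"ahler class $\omega$ on $X$. The set of these pairs is birationally bounded.
\end{theorem}

\pr Put $u=u(L,\omega)$. Since $q$ is hyperbolic on $H^{1,1}(X,\R)$, we have
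\[q(u)\leq\frac{q(u,\omega)^2}{q(\omega)}=\frac{(L\cdot\omega^n)^{2/n}}{q(\omega)}\leq(cV^2)^{1/n}\ .\]
The constant $c$ takes finitely many values by 1.2\,$e)$. We conclude by Proposition~\ref{core}, with $S=L$.\qed

\para{2.3} To replace the volume by an invariant of $L$ alone, we apply Proposition~\ref{core} to a surface. Let $S$ be an irreducible surface contained in a Lagrangian subvariety. Define a self-adjoint endomorphism $A_S$ of $H^2(X,\R)$ by $q(A_Sx,y)=S\cdot xy$; it vanishes on $T$ by (\ref{T}). If $q^\vee\in H^4(X,\Q)$ is the image of the form dual to $q$, we have $S\cdot q^\vee=\Tr A_S$. We write $v\otimes v$ for the endomorphism $x\mapsto q(v,x)v$.

\begin{lemma}\label{hodge}
Let $\omega$ be an ample class and $u=u(S,\omega)$. There are classes $p_i\in N_\R\cap\omega^\perp$ such that $A_S=u\otimes u-\sum p_i\otimes p_i$. In particular
\[S\cdot q^\vee=q(u)-\sum q(p_i)\geq q(u)\ .\]
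\end{lemma}

\pr By the Hodge index theorem on a resolution of $S$, the quadratic form
\[x\longmapsto q(u,x)^2-S\cdot x^2=\frac{(S\cdot\omega x)^2}{S\cdot\omega^2}-S\cdot x^2\]
is positive semi-definite on $N_\R$. Its kernel contains $\omega$, so it is a sum of squares $q(p_i,x)^2$ with $p_i\in N_\R\cap\omega^\perp$. On that space $q$ is negative definite.\qed

\medskip
Assume now that $c_2(X)$ belongs to $\Sym^2H^2(X,\Q)$. It stays of type $(2,2)$ under all deformations and has positive product with $\omega^{2n-2}$, so
\[c_2(X)=\lambda\,q^\vee\quad\hbox{with }\lambda>0\ .\]
This holds for the types $K3^{[2]}$, $K3^{[3]}$, $\mathrm{Kum}_2$, $\mathrm{OG6}$ and $\mathrm{OG10}$ (see \cite{BS}), in particular for both known types of fourfolds. We call a subvariety $L$ \emph{immersed} if its normalization $\tilde L$ is smooth and the map $j:\tilde L\to X$ is an immersion.

\begin{theorem}
Fix $n\geq 2$ and $\gamma$. Consider the pairs $(X,L)$, where $X$ is as in Theorem~$1$ with $c_2(X)\in\Sym^2H^2(X,\Q)$, and $L$ is an immersed Lagrangian subvariety of general type such that
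\[\bigl(2c_2(\tilde L)-c_1(\tilde L)^2\bigr)\cdot\ell^{n-2}\leq\gamma\]
for some very ample class $\ell$ on $\tilde L$. The set of these pairs is birationally bounded.
\end{theorem}

Note that $\ell$ is not required to come from $X$.

\smallskip
\pr The exact sequence $0\to T_{\tilde L}\to j^*T_X\to\Omega^1_{\tilde L}\to 0$ gives $j^*c_2(X)=2c_2(\tilde L)-c_1(\tilde L)^2$. Let $S\subset L$ be the image of the intersection of $n-2$ very general members of $|\ell|$. It is very general in the sense of 1.5. By Lemma~\ref{hodge}, for $\omega$ ample,
\[q(u(S,\omega))\leq S\cdot q^\vee\leq\gamma/\lambda\ .\]
Since $\lambda$ takes finitely many values, Proposition~\ref{core} gives a model $X'$ and a nef and big class $H$ on it such that $q(H)$ and $S'\cdot H^2$ are bounded.

It remains to bound $L'\cdot H^n$. For each of the countably many models, fix in advance a resolution $\hat L\to\tilde L$ of the map from $\tilde L$ to that model. By Bertini's theorem, our $n-2$ divisors cut out an irreducible surface in each $\hat L$. Let $M$ be the pull-back of $H$ to the resolution corresponding to $X'$. Then $M$ and $\ell$ are nef, $M^2\ell^{n-2}=S'\cdot H^2$ and $M^n=L'\cdot H^n$. The Khovanskii--Teissier inequality
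\[(M^n)^2\,(\ell^n)^{n-2}\leq(M^2\ell^{n-2})^n\]
gives $L'\cdot H^n\leq(S'\cdot H^2)^{n/2}$.\qed

\medskip
For $n=2$ the proof allows arbitrary singularities, the hypothesis being $c_2(X)\cdot L\leq\gamma$.

\begin{corollary}
$a)$ Let $X$ range over the five deformation types listed above. The pairs $(X,L)$, with $L$ a Lagrangian submanifold such that $K_L$ is ample and $K_L^n$ is bounded, are birationally bounded.

$b)$ Let $X$ range over the fourfolds of type $K3^{[2]}$ or $\mathrm{Kum}_2$. The pairs $(X,L)$, with $L$ a smooth Lagrangian surface of general type and given $\hat A$-genus, are birationally bounded.

$c)$ If $X$ is fixed, the subvarieties $L$ of Theorem~$1$ or~$2$ lie in finitely many algebraic families, up to birational automorphisms of $X$.
\end{corollary}

\pr In $a)$ the manifolds $L$ form a bounded family by Matsusaka's theorem, so we can take for $\ell$ a fixed multiple of $K_L$. In $b)$ we have $2c_2(L)-c_1(L)^2=-3\sign(L)=24\hat A(L)$. For $c)$, the movable classes in $N$ of given positive square form finitely many orbits under birational automorphisms (\cite{M1}, \S 6). We may thus assume that the map $X\dashrightarrow\bar X\subset\P^r$ of 2.1 is one of a finite number; and $\bar L$ has bounded degree.\qed

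\section{Symplectic fourfolds}

\noindent 3.1\kern8pt Let $X$ be a projective fourfold of type $K3^{[2]}$; by \cite{FWZ} it amounts to the same to assume $b_2(X)=23$. Then $H^4(X,\Q)=\Sym^2H^2(X,\Q)$, $c=3$ and $c_2(X)=\frac65q^\vee$ \cite{OG}. In this case the bound that the $\hat A$-genus imposes on a Lagrangian surface can be made explicit.

The use of $L^2$ and $c_2(X)\cdot L$ below goes back to the work of Hassett and Tschinkel on planes \cite{HT}. For surfaces on which $H^2(X)$ restricts with rank one, see Markman \cite{M2}; for other constraints on Lagrangian surfaces, see \cite{Mb}. The positivity of \S 1 allows us to treat arbitrary rank.

\begin{theorem}
Let $L\subset X$ be a smooth Lagrangian surface, and put $s=-\sign(L)=8\hat A(L)$.

$a)$ We have $s\geq 0$ unless $L\cong\P^2$, and $s\geq 2$ if $L$ is of general type.

$b)$ Unless $L$ is rational with $K_L^2=7$ or $8$, its topological Euler characteristic satisfies
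\[e(L)\leq 3s^2=192\,\hat A(L)^2\ .\]

$c)$ If $L$ is not uniruled, equality holds in $b)$ if and only if the restriction map $H^2(X,\Q)\to H^2(L,\Q)$ has rank one.
\end{theorem}

\pr For $\P^2$ we have $s=-1$ and $e=3$. Any other uniruled surface is obtained from a $\P^1$-bundle over a curve of genus $g$ by $s\geq 0$ blow-ups. Then $e=4-4g+s$, which is $\leq 3s^2$ unless $g=0$ and $s\leq 1$. From now on we assume that $L$ is not uniruled.

Put $A=A_L$. View $[L]\in\Sym^2H^2(X,\Q)$ as a self-adjoint endomorphism $G$. The Fujiki relation gives $A=2G+(\Tr G)\,\mathrm{Id}$. Hence $\Tr A=25\Tr G$, and
\[e(L)=L^2=\Tr(GA)=\frac12\Bigl(\Tr A^2-\frac1{25}(\Tr A)^2\Bigr)\ ,\qquad 3s=c_2(X)\cdot L=\frac65\Tr A\ .\]
It follows that
\begin{equation}\label{defect}
\Tr A=\frac{5s}2\ ,\qquad 2\bigl(3s^2-e(L)\bigr)=(\Tr A)^2-\Tr A^2\ .
\end{equation}

Choose an ample class $\omega$, and write $A=u\otimes u-\sum p_i\otimes p_i$ as in Lemma~\ref{hodge}. Put $\tau=-\sum q(p_i)\geq 0$. By the remark following Proposition~\ref{big} we have $q(u)\geq 0$, so $\Tr A=q(u)+\tau\geq 0$ and $s\geq 0$. Moreover
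\[(\Tr A)^2-\Tr A^2=2q(u)\,\tau+2\sum_iq(u,p_i)^2+\Bigl(\tau^2-\sum_{i,j}q(p_i,p_j)^2\Bigr)\ .\]
The three terms are non-negative, the last one by the Cauchy--Schwarz inequality in $N_\R\cap\omega^\perp$. With (\ref{defect}) this proves $b)$. Since $e(L)=4\chi(\mathcal O_L)+s$, we get $4\chi(\mathcal O_L)\leq s(3s-1)$. A surface of general type has $\chi(\mathcal O_L)\geq 1$, hence $s\geq 2$; this completes $a)$.

By the Hodge index theorem, the rank of the restriction map is that of $A$. If it is one, then $\Tr A^2=(\Tr A)^2$ and equality holds. If it is at least two, then $\tau>0$ for every ample $\omega$. Equality would force $q(u)=0$, that is $q(A\omega)=0$, for every ample $\omega$. Then $A^2=0$, which contradicts $\Tr A\geq\tau>0$.\qed

\section{Examples}

\noindent 4.1\kern8pt The equality $e=3s^2$ holds for four classical Lagrangian surfaces:
\begin{itemize}
\item a plane, with $(s,e)=(-1,3)$;
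\item a smooth fibre of a Lagrangian fibration, with $(s,e)=(0,0)$;
\item the surface of lines of a smooth hyperplane section of a cubic fourfold \cite{V}, with $(s,e)=(3,27)$;
\item the fixed surface of a double EPW-sextic \cite{OG}, with $(s,e)=(8,192)$.
\end{itemize}
The exceptions in Theorem~3\,$b)$ do occur. If a K3 surface $\Sigma$ is a double cover of a del Pezzo surface of degree $7$ or $8$, the fibres of the covering embed that surface in $\Sigma^{[2]}$ as a Lagrangian submanifold (\cite{B}, 3.1).

\para{4.2} Let $L$ be a smooth connected Lagrangian surface with $\hat A(L)=1$ in a projective fourfold of type $K3^{[2]}$. Theorem~3 gives $K_L^2\leq 360$ and $\chi(\mathcal O_L)\leq 46$. These are the invariants found in \cite{B} for the involutions with $20$ moduli; they are therefore extremal among all such surfaces, whether or not they are fixed by an involution. By the Corollary, those of general type form finitely many families up to birational equivalence, together with the fourfolds containing them.

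\para{4.3} The hypothesis that $L$ is of general type cannot be dropped from Theorems~1 and~2. For each $d\geq 1$ there is a manifold $X$ of type $K3^{[n]}$ whose N\'eron--Severi lattice is $\Z^2$ with the form $2d\,xy$. After passing to a model, $X$ carries a Lagrangian fibration. A smooth fibre has trivial Chern classes, and its normalized volume tends to $0$ as $\omega$ approaches the pull-back of an ample class of the base. Yet every nef and big line bundle on every model of $X$ has $q\geq 2d$.

\end{document}
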